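# A computer-free proof that the Brehm–Kühnel complex triangulates ℍP²

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gorodkov proved, by a computer evaluation of Gaifullin's local formula, that the 15-vertex Brehm–Kühnel manifold has first Pontryagin class twice a generator. We give a short proof that uses no computer, no local formula and no list of facets. An involution of the manifold fixes a copy of $\mathbb{CP}^2$, and a neighbourhood of this fixed set embeds in $\mathbb{CP}^2\times\mathbb R^6$ with codimension two. The Whitney sum formula then gives $p_1=3-1=2$.

## 1. Introduction

Brehm and Kühnel [BK2] constructed a combinatorial 8-manifold $M^8_{15}$ with 15 vertices and the homology of $\mathbb{HP}^2$. It is *5-neighbourly*: any five vertices span a simplex. Its automorphism group contains the involution

$$(2\;5)(3\;4)(7\;10)(8\;9)(12\;15)(13\;14).$$

These are the only facts about $M^8_{15}$ that we use to compute its Pontryagin class.

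**Previous results.** Gorodkov [Go] proved that the rational class $p_1(M^8_{15})$ is twice an integral generator, and deduced that $M^8_{15}$ triangulates $\mathbb{HP}^2$. His proof uses Gaifullin's local formula [Ga1], an algorithm with many cases for decomposing cycles of bistellar moves, and a computer calculation on the links of the 3003 four-dimensional simplices. Gaifullin [Ga2] later found many more 15-vertex examples, whose Pontryagin classes were computed with the same program. I know of no earlier proof that avoids this computation.

**What is new.** We prove the following statement by hand. It contains Gorodkov's theorem.

**Theorem.** *Let $K$ be a 5-neighbourly combinatorial 8-manifold with 15 vertices and the integral homology of $\mathbb{HP}^2$. Suppose that $K$ has a simplicial involution $g$ fixing exactly three vertices. Then $p_1(K)=2u$ in $H^4(K;\mathbb Q)$, where $u$ is the image of a generator of $H^4(K;\mathbb Z)$.*

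It follows that every 15-vertex combinatorial 8-manifold that is not a sphere and has a symmetry group of even order triangulates $\mathbb{HP}^2$ (Section 5). This was known for symmetry groups of order at least 4 by a computer classification. For groups of order 2 it was known for the examples found so far [Ga2].

**The idea.** The normal bundle of $\mathbb{CP}^2$ in $\mathbb{HP}^2$ is the complement of the tautological line bundle in a trivial bundle $\mathbb C^3$. Also, $\mathbb{HP}^2\setminus\mathbb{CP}^2$ retracts to a 5-sphere (cf. [AW, §5.5]). Section 2 recovers this picture from the involution. A PL embedding of codimension two can have knotted links, and these can change the Pontryagin classes [CS]. Sections 3 and 4 show that the relevant links are unknotted.

**Classical tools.** Besides basic algebraic, PL and three-dimensional topology, we use four results.

* **(A)** Each component of the fixed set of a simplicial involution of a closed combinatorial manifold is a closed mod 2 homology manifold (Smith theory; see [Br]).
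* **(B)** A closed triangulated 3-manifold with at most 8 vertices is a sphere. A 9-vertex combinatorial 4-manifold is a sphere or has the integral cohomology ring of $\mathbb{CP}^2$ [Wk, BK1].
* **(C)** A locally flat PL 3-sphere in $S^5$ is unknotted if its complement is homotopy equivalent to a circle [Sh]. See also [Le]; the smooth and locally flat PL versions agree in these dimensions.
* **(D)** A locally flat PL submanifold $X\subset Y$ of codimension two has a normal vector bundle $\nu$ [Wa]. Hence, if both are oriented, $p_1(Y)|_X=p_1(X)+e(\nu)^2$ rationally.

**Notation.** Simplices are sets of vertices, and juxtaposition denotes union. We identify a complex with its polyhedron. The complex $A-v$ consists of the simplices of $A$ not containing $v$, while $A\setminus B$ is the complement of one polyhedron in another. We repeatedly use the following fact: if the vertices of a complex are divided into two sets, then the full subcomplex on one set is a deformation retract of the complement of the full subcomplex on the other.

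## 2. The embedding

The involution $g$ has nine orbits on the vertex set $V$: three fixed vertices and six *pairs*. Define three complexes.

* $F$ has the nine orbits as vertices. A set of orbits is a simplex when its union is a simplex of $K$. Placing each orbit at its barycentre identifies $F$ with the fixed set of $g$.
* $\Sigma$ consists of the sets of non-fixed vertices that contain no pair. It is the join of six 0-spheres, so it is a 5-sphere.
* $J=\{\sigma\subset V:\ \sigma\cap g\sigma\in K\}$. It contains $K$ and $\Sigma$.

Each pair spans an edge of $K$. Subdivide these six edges at their midpoints, obtaining $K'\subset J'$. A simplex of $J'$ is a join $\alpha*\beta$, where $\alpha$ is a set of orbits, $\beta\in\Sigma$, and $(\bigcup\alpha)\cup\beta\in J$. The largest invariant subset of $(\bigcup\alpha)\cup\beta$ is $\bigcup\alpha$, so the last condition says just that $\alpha\in F$. Therefore

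$$F\subset K'\subset J'=F*\Sigma .$$

Put

$$U=K\setminus\Sigma,\qquad Y=J\setminus\Sigma\cong F\times\mathbb R^6 .$$

The set $U$ is open in $K$ and closed in $Y$. Both $U$ and $Y$ deformation retract to $F$.

**Lemma 1.**

(a) *$F$ is a combinatorial 4-manifold with the cohomology ring of $\mathbb{CP}^2$.*

(b) *The class $[F]$ generates $H_4(K)$. Moreover $\Sigma\subset K$, and for each facet $\beta$ of $\Sigma$ the 2-sphere $\operatorname{lk}_{K'}\beta\subset F$ generates $H_2(F)$.*

(c) *For each orbit $v$ there is a facet $\beta$ of $\Sigma$ with $v\cup\beta\notin K$.*

Part (a) is known; in fact $F$ is Kühnel's $\mathbb{CP}^2_9$ [Ga2, §2]. We include a proof of what we need.

*Proof.* (a) By neighbourliness, any two vertices of $F$ are adjacent. So $F$ is a connected mod 2 homology manifold, by (A). Its dimension is at least 3, since the three fixed vertices and any pair span a simplex of $K$. Its dimension is at most 5, since seven orbits contain at least 11 vertices. Finally, $\chi(F)\equiv\chi(K)=3\pmod 2$, so the dimension is even. Thus $\dim F=4$.

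The links of triangles in $F$ are circles. The links of edges are therefore closed surfaces with the mod 2 homology of $S^2$, hence spheres. So the vertex links are 3-manifolds with 8 vertices. Since $\chi(F)$ is odd, (B) gives the assertion.

(b) By duality, $H_i(K,U)\cong H^{8-i}(K\cap\Sigma)$. Since $U\simeq F$, there are exact sequences

$$H^5(K\cap\Sigma)\to H_2(F)\to H_2(K)=0,\qquad H_4(F)\to H_4(K)\to H^4(K\cap\Sigma).$$

The first shows that $H^5(K\cap\Sigma)\neq0$, so $K\cap\Sigma=\Sigma$. The second then shows that $[F]$ generates $H_4(K)$.

The group $H_3(K,U)\cong H^5(\Sigma)$ is generated by a 3-disc transverse to $\Sigma$, namely the cone on $\operatorname{lk}_{K'}\beta$ from an interior point of $\beta$. By the first sequence, the boundary of this disc generates $H_2(F)$.

(c) The 7-sphere $\operatorname{lk}_{K'}v$ lies in $(\operatorname{lk}_Fv)*\Sigma$ and contains the 3-sphere $\operatorname{lk}_Fv$. The complement of this 3-sphere in it deformation retracts to $\Sigma\cap\operatorname{lk}_{K'}v$. By Alexander duality, this intersection has the homology of $S^3$, so it is not all of $\Sigma$. ∎

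In particular, $Y$ is a PL 10-manifold and $U\subset Y$ has codimension two.

## 3. Knots in suspensions

A *knot* is a pair $(S,L)$ of combinatorial spheres in which $L$ is a subcomplex of codimension two. It is *trivial* if it is PL homeomorphic to the standard pair. For a nonempty simplex $\sigma\in L$, write

$$\kappa_\sigma=(\operatorname{lk}_S\sigma,\operatorname{lk}_L\sigma).$$

The knot is *locally flat* if all the $\kappa_\sigma$ are trivial.

Call two vertices $a,b$ of $S$ *poles* if every facet of $S$ contains at least one of them. If $\varphi a$ is a facet not containing $b$, then the other facet containing $\varphi$ must be $\varphi b$. This has two consequences.

* If $\sigma\in S$ contains neither pole, then $\sigma a,\sigma b\in S$.
* After subdividing the edge $ab$, if it is present, $S$ is a suspension with suspension points $a$ and $b$.

This is the familiar one-point suspension; see [JL]. We also need the standard fact that moving a subcomplex across a simplex does not change the pair (cf. [HZ]).

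**Lemma 2.** *Let $(S,L)$ be a knot. Let $\sigma,\eta$ be disjoint nonempty simplices with $\sigma\eta\in S$, $\operatorname{lk}_L\sigma=\partial\eta$ and $\eta\notin L$. Let $L^*$ be obtained from $L$ by replacing $\sigma*\partial\eta$ with $\partial\sigma*\eta$. Then $(S,L^*)\cong(S,L)$.*

*Proof.* Let $s$ be the barycentre of $\sigma$, and let $p$ lie strictly between $s$ and the barycentre of $\eta$. Choose a PL homeomorphism, linear on $\eta$, from $\operatorname{lk}_S\sigma$ to the boundary of a simplex. Coning identifies the ball $s*\operatorname{lk}_S\sigma$ with that simplex, linearly on $s*\eta$. Moving the cone point from $s$ to $p$ gives a PL homeomorphism of the ball that fixes its boundary and takes $s*\partial\eta$ to $p*\partial\eta$.

Join this map with the identity of $\partial\sigma$, and extend by the identity outside the star of $\sigma$. The result takes $\sigma*\partial\eta$ to $p*\partial\sigma*\partial\eta$ and fixes the rest of $L$. The same construction with $\sigma$ and $\eta$ exchanged takes $L^*$ to the same polyhedron. ∎

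We call this a *move across* $\sigma\eta$. In particular, **a missing pole can be added to $L$**: if $b\notin L$, choose a facet $\tau$ of $L$ not containing $a$, and move across $\tau b$. This replaces $\tau$ with $b*\partial\tau$.

**Lemma 3.** *Let $(S,L)$ be a knot with $\dim L\in\{1,2\}$, and let $a,b$ be poles of $S$.*

(a) *If $a,b\in L$, then $\kappa_a\cong\kappa_b$, and $(S,L)$ is PL homeomorphic to the suspension of $\kappa_a$.*

(b) *If $b\notin L$, then $(S,L)$ is trivial. If in addition $a\in L$, then $\kappa_a$ is trivial.*

*Proof.* (a) The complex $D=L-b$ is an arc or a disc, and $L=D\cup b*\partial D$. Let $D_0$ be the star of $a$ in $D$. We can shell $D$ down to $D_0$, that is, remove facets one at a time so that an arc or a disc always remains.

For an arc this is clear. For a disc $D\ne D_0$, some boundary edge lies in a triangle outside $D_0$. If this triangle cannot be removed, it cuts $D$ into two discs, one of which contains no triangle of $D_0$. Repeat with a boundary edge of $D$ in that disc. The discs cut off get smaller, so we reach a removable triangle.

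Removing a facet $\tau$ from $D$ changes $L$ by a move across $\tau b\in S$. It leaves $\kappa_a$ unchanged, and it changes $\kappa_b$ by a move across $\tau$. By Lemma 2, the types of $(S,L)$, $\kappa_a$ and $\kappa_b$ are all preserved. At the end every facet of $L$ contains $a$ or $b$. After subdividing $ab$, the pair $(S,L)$ is then a suspension with suspension points $a,b$. This proves (a).

(b) Add $a$ to $L$ if it is missing, and then add $b$. Adding $b$ does not change $\kappa_a$. It makes $\operatorname{lk}_Lb$ the boundary of a simplex of $\operatorname{lk}_Sb$, so $\kappa_b$ is trivial. Now apply (a). ∎

For knots of dimension 3 we use two pairs of poles, which reduces the problem to the topology of $S^3$. We need two facts about a proper subcomplex $A\subset S^3$.

1. *If $A$ is connected and $H_1(A)=0$, then every component of $S^3\setminus A$ is contractible.*
2. *If $A$ contains an unknotted circle $\gamma$ with $H_*(A,\gamma)=0$, then $S^3\setminus A\simeq S^1$.*

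To see these, let $N$ be a regular neighbourhood of $A$. In the first case $\partial N$ is a union of spheres, so the exterior of $N$ is a union of balls by Alexander's theorem. In the second case $\partial N$ is a torus, so $N$ or its exterior is a solid torus. If $N$ is a solid torus, then $\gamma$ winds once around it. A satellite of a nontrivial knot is nontrivial, so $N$ is unknotted. Thus the exterior is a solid torus in either event. (See [Ro, Ch. 4].)

**Lemma 4.** *Let $(S,L)$ be a locally flat knot with $\dim L=3$. If $S$ has two disjoint pairs of poles $a,b$ and $c,d$, then the knot is trivial.*

*Proof.* We may assume that all four poles lie in $L$. Subdivide $ab$ and $cd$ if they are present. Then

$$S=\{a,b\}*S^4,\qquad S^4=\{c,d\}*S^3,$$

where the braces denote 0-spheres. By (C), it suffices to show that $S\setminus L\simeq S^1$.

*First suspension.* Put $Q=S^4\setminus L$. Cutting along the equator shows that $S\setminus L$ is the homotopy pushout of the inclusions

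$$S^4\setminus\operatorname{lk}_La\ \longleftarrow\ Q\ \longrightarrow\ S^4\setminus\operatorname{lk}_Lb. \tag{3.1}$$

The outer spaces are homotopy circles, by local flatness. By excision,

$$H_*(L\cap S^4,\operatorname{lk}_Lb)=H_*(L-a,\operatorname{st}_Lb)=0,$$

because both complexes on the right are balls. The same holds with $a$ and $b$ exchanged. By Alexander duality, both maps in (3.1) are homology isomorphisms.

It therefore suffices to show that **$Q$ is homotopy equivalent to a graph**. Indeed, $Q$ is then a homotopy circle, and both maps in (3.1) are homotopy equivalences.

*Second suspension.* Put

$$A=L\cap S^3,\qquad A_c=(\operatorname{lk}_Lc)\cap S^3,\qquad A_d=(\operatorname{lk}_Ld)\cap S^3 .$$

As before, $Q$ is the homotopy pushout of

$$S^3\setminus A_c\ \longleftarrow\ S^3\setminus A\ \longrightarrow\ S^3\setminus A_d. \tag{3.2}$$

The complex $A_c$ is a deformation retract of $(\operatorname{lk}_Lc)\setminus\{a,b\}$, which is a 2-sphere with at most two punctures. If there are fewer than two punctures, Fact 1 applies to $A_c$. If there are two, Fact 2 applies with $\gamma=\operatorname{lk}_L(ac)$, which is unknotted in $S^3=\operatorname{lk}_S(ac)$ by local flatness. The same holds for $A_d$. So every component of the outer spaces in (3.2) is contractible or a homotopy circle.

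Let $G$ be the intersection of $L$ with the square $\{a,b\}*\{c,d\}$. Then $A$ is a deformation retract of $L\setminus G$. There are two cases.

* *$G$ is not the whole square.* Then $G$ is a forest in the 3-sphere $L$, so $A$ is connected and $H_1(A)=0$. By Fact 1, the middle space of (3.2) has contractible components. Up to homotopy, $Q$ is obtained by joining points and circles with edges, so it is a graph.
* *$G$ is the whole square.* Then $\operatorname{lk}_L(ac)$ and $\operatorname{lk}_L(ad)$ are meridians of the circle $G\subset L$, so their inclusions into $A$ are homology isomorphisms. Hence Fact 2 applies to $A$, and the inclusions of $A_c$ and $A_d$ into $A$ are homology isomorphisms. All three spaces in (3.2) are homotopy circles, and by Alexander duality both maps are homotopy equivalences. So $Q\simeq S^1$. ∎

## 4. Proof of the theorem

**Lemma 5.** *The embedding $U\subset Y$ is locally flat outside the 3-skeleton of $K$.*

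*Proof.* Let $\rho$ be a simplex of $K$, not in $\Sigma$, with $|\rho|\ge5$ vertices. Its interior lies in the PL manifold $Y$, so

$$\kappa(\rho)=(\operatorname{lk}_J\rho,\operatorname{lk}_K\rho)$$

is a knot, of dimensions $(10-|\rho|,\,8-|\rho|)$. We must show that it is trivial.

If a simplex $\sigma\in J$ is disjoint from a pair $\{a,b\}$, then adding $a$ to it does not change $\sigma\cap g\sigma$. So $\sigma$ is not a facet. Thus *every pair disjoint from $\rho$ is a pair of poles of $\operatorname{lk}_J\rho$*.

Since $\rho\notin\Sigma$, it contains a whole orbit $v$. It therefore meets at most $|\rho|-1$ of the six pairs, and *is disjoint from at least $7-|\rho|$ of them*. We argue by descending induction on $|\rho|$.

*Case $|\rho|\ge8$.* The knots $(S^1,\varnothing)$ and $(S^2,S^0)$ are trivial.

*Case $|\rho|=7$.* If $\rho$ is disjoint from some pair, apply Lemma 3. Otherwise $\rho=v\cup\beta$ for a facet $\beta$ of $\Sigma$. By Lemma 1(c), some set of this form is not in $K$. Pass from $\rho$ to that set by replacing vertices outside $v$ with their partners, one at a time, and stop at the first set not in $K$. This gives

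$$\rho=\rho_0,\ \rho_1,\ \dots,\ \rho_{k-1}\in K,\qquad \rho_k\notin K .$$

Two consecutive sets have the form $\eta a,\eta b$, where $\eta\in K$ has six vertices, contains $v$, and is disjoint from the pair $\{a,b\}$. Apply Lemma 3 to each $\kappa(\eta)$. Part (a) gives $\kappa(\rho_0)\cong\dots\cong\kappa(\rho_{k-1})$, and part (b) shows that $\kappa(\rho_{k-1})$ is trivial.

*Case $|\rho|=6$.* Some pair $\{a,b\}$ is disjoint from $\rho$. By Lemma 3, $\kappa(\rho)$ is either trivial or the suspension of $\kappa(\rho a)$, which is trivial by the previous case.

*Case $|\rho|=5$.* The knot $\kappa(\rho)$ is locally flat by the previous cases, and two pairs are disjoint from $\rho$. Apply Lemma 4. ∎

*Proof of the theorem.* Orient $F$ so that its signature is $+1$, and orient $U$ and $Y$. Let $e\in H^2(Y;\mathbb Z)$ be Poincaré dual to the properly embedded manifold $U$.

Let $U^\circ$ be the complement in $U$ of the 3-skeleton of $K$. By Lemma 5 and (D), $U^\circ$ has a normal plane bundle in $Y$. Its Euler class is $e|_{U^\circ}$. Hence the equation

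$$p_1(K)=p_1(Y)-e^2 \tag{4.1}$$

holds after restriction to $U^\circ$. The removed set has codimension at least 5 in $U$, so $H^4(U;\mathbb Q)\to H^4(U^\circ;\mathbb Q)$ is injective. Therefore (4.1) holds on $U$, and we may evaluate it on $[F]$.

Since $Y\cong F\times\mathbb R^6$, the signature theorem gives

$$\langle p_1(Y),[F]\rangle=\langle p_1(F),[F]\rangle=3 .$$

To find $e$, fix a facet $\beta$ of $\Sigma$ and put $\lambda=\operatorname{lk}_{K'}\beta$. In $F*\Sigma$, the open segments joining $F$ to the interior of $\beta$ form an open set $F\times(0,1)\times\operatorname{int}\beta$. This set meets $U$ in $\lambda\times(0,1)\times\operatorname{int}\beta$. So a parallel copy of $F$ in $Y$ meets $U$ transversely in $\lambda$, and $e|_F$ is Poincaré dual to $\pm[\lambda]$. By Lemma 1(b), $e|_F$ generates $H^2(F;\mathbb Z)$. Thus $\langle e^2,[F]\rangle=1$, and

$$\langle p_1(K),[F]\rangle=3-1=2 .$$

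By Lemma 1(b), $[F]$ generates $H_4(K;\mathbb Z)$. So $p_1(K)=2u$, where $u$ is the dual generator. ∎

## 5. Consequences

**Corollary.** *Let $K$ be a 15-vertex combinatorial 8-manifold that is not a sphere. If its automorphism group has even order, then $K$ is a vertex-minimal PL triangulation of $\mathbb{HP}^2$.*

*Proof.* By [BK1], $K$ is a manifold like a projective plane, so it has the cohomology ring of $\mathbb{HP}^2$. It is 5-neighbourly by [AM]. Every involution of $K$ fixes exactly three vertices [Ga2, §2.2]; the proof given there does not use the computer classification. So the theorem applies.

Orient $K$ so that its signature is $1$. Then $p_1^2[K]=4$, and the signature formula $7p_2[K]-p_1^2[K]=45$ gives $p_2[K]=7$. These are the Pontryagin numbers of $\mathbb{HP}^2$. As in [Go], we conclude by the theorem that PL 8-manifolds like a projective plane are classified by their Pontryagin numbers [EK]; see also [Kr]. Minimality holds because a combinatorial 8-manifold with fewer than 15 vertices is a sphere [BK1]. ∎

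In particular, the corollary applies to all three Brehm–Kühnel complexes, whose automorphism groups are $A_5$, $A_4$ and $S_3$.
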